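\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,paralist}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ord}{\mathsf{v}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf Pathwidth and Treewidth of Direct Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hickingbotham and Wood [J.~Graph Theory 2025] determined the pairs of monotone
graph classes whose direct product has bounded treewidth, and those whose
direct product has bounded pathwidth. This paper gives a short proof of both
characterisations from elementary properties of tree-decompositions. The proof
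does not need monotonicity, and it determines the treewidth and pathwidth of
every direct product up to a cubic polynomial.
\end{abstract}

\section{Introduction}

The study of graph products by Hickingbotham and Wood~\cite{HW} culminates in
the following theorem. Here $\Delta$ is the maximum degree, while
$\tilde{\ord}$ and $\tilde{\tau}$ are the largest order and the largest vertex
cover number of a component.\footnote{All comparisons are with the October 2021
version of~\cite{HW}, where treewidth and pathwidth are stated separately. Some
class subscripts are missing from the treewidth statement there; we restore
them from its introduction and its pathwidth statement.}

\begin{thm}[\cite{HW}]\label{Main}
Let $w\in\{\tw,\pw\}$, and let $\G_1$ and $\G_2$ be monotone graph classes,
each containing $K_2$. Then $w(\G_1\times\G_2)$ is bounded if and only if both
$w(\G_1)$ and $w(\G_2)$ are bounded and, in addition,
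\begin{compactenum}[\upshape(a)]
\item $\tilde{\ord}(\G_1)$ or $\tilde{\ord}(\G_2)$ is bounded; or
\item $\tilde{\tau}(\G_1)$ and $\Delta(\G_2)$ are bounded; or
\item $\tilde{\tau}(\G_2)$ and $\Delta(\G_1)$ are bounded.
\end{compactenum}
\end{thm}

We give a short self-contained proof of Theorem~\ref{Main}. The starting point
is that ``(a), (b) or (c)'' is the conjunction of two symmetric conditions:
\emph{one of the classes has bounded $\Delta$, and one of the classes has
bounded $\tilde{\tau}$}. These can be treated one at a time. The proof has
three parts.

\textbf{Widths of the factors:} The original proof bounds $\tw(G)$ in terms of
$\tw(G\times K_2)$ through a theorem of Thomassen~\cite{Thomassen} on bipartite
subgraphs, or through grid-like-minors~\cite{RW}. For pathwidth it relies on
the excluded forest theorem~\cite{BRST}. We instead turn a decomposition of
$G\times K_2$ directly into one of $G$. The resulting bounds are linear, so
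they also imply the polynomial bounds for $G\times K_2$ in~\cite{HW}. See
Section~\ref{SectionK2}.

\textbf{Vertex covers of the factors:} The original proof finds a grid in the
product of two paths, and imports a complete bipartite minor in the product of
a path and a subdivided star. It connects these to vertex covers using the
Moore bound, a depth-first search and a lemma on leaves of trees. We replace
all of this by one lemma: matchings in two connected graphs give rows and
columns in their direct product (Lemma~\ref{Crosses}). This is the main
simplification.

\textbf{Upper bounds:} Here we keep the constructions of~\cite{HW}, and shorten
the verification by writing down all the bags at once. Together with the lower
bounds, they give an estimate for each individual product
(Theorem~\ref{Quantitative}), from which Theorem~\ref{Main} follows. See
Section~\ref{SectionDirect}.

Several of the ideas come from earlier work. Unions of a row and a column are
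the standard means of bounding from below the treewidth of grids and cartesian
products; see~\cite{Wood,DMWW}, and see Kaul~\cite{Kaul} for recent bounds on
cartesian and strong products. The induction in Lemma~\ref{TwK2}, which keeps a
prescribed set within one bag, follows a familiar scheme of Robertson and
Seymour~\cite{RS}. We do not claim the inequalities of Section~\ref{SectionK2}
as new. A robber's walk in $G$ lifts to $G\times K_2$, so the graph searching
theorems of~\cite{ST,BRST} even give $w(G)\leq w(G\times K_2)$. To the best of
our recollection, Chaplick et al.~\cite{CFHPT} use this argument for treewidth
under locally surjective homomorphisms. That route needs the hard direction of
a min-max theorem, which our proofs avoid.

\subsection{Preliminaries}

Graphs are finite and simple, and $[k]:=\{1,\dots,k\}$. For $X\subseteq V(G)$,
the set $N[X]$ consists of $X$ and all neighbours of vertices in $X$, and
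$N(X):=N[X]\setminus X$. We write $\ord(G)$ for the number of vertices of $G$,
and $\tau(G)$ for the least size of a \emph{vertex cover}, which is a set of
vertices meeting every edge. If $G$ is connected and has an edge, then
$N[A]=V(G)$ for every vertex cover $A$, and so
\begin{equation}\label{Order}
\ord(G)\leq\tau(G)(\Delta(G)+1).
\end{equation}

The \emph{direct product} $G_1\times G_2$ has vertex set $V(G_1)\times V(G_2)$,
with $(u,v)$ adjacent to $(u',v')$ whenever $uu'\in E(G_1)$ and
$vv'\in E(G_2)$. For classes,
$\G_1\times\G_2:=\{G_1\times G_2:G_1\in\G_1,\,G_2\in\G_2\}$. A parameter is
extended to classes by taking the supremum. A \emph{monotone} class is one
closed under taking subgraphs.

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to
each node $x$ of a tree $T$, so that each edge of $G$ lies within a bag, and
the nodes whose bags contain any given vertex form a non-empty subtree. It is a
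\emph{path-decomposition} if $T$ is a path. Its \emph{width} is the largest bag
size minus $1$. The least widths of a tree-decomposition and of a
path-decomposition of $G$ are $\tw(G)$ and $\pw(G)$. Neither parameter
increases on passing to a subgraph, and each equals its maximum over the
components. We need only three further textbook facts (see~\cite{Diestel}):
\begin{compactenum}[(F1)]
\item if $G[X]$ is connected, then the nodes whose bags meet $X$ form a
subtree;
\item pairwise intersecting subtrees of a tree have a common node;
\item the minimum degree of $G$ is at most $\tw(G)$.
\end{compactenum}

\section{Direct Product with \texorpdfstring{$K_2$}{K2}}\label{SectionK2}

Let $V(K_2)=\{1,2\}$, and call $(v,1)$ and $(v,2)$ the \emph{copies} of $v$ in
$G\times K_2$. If $uv\in E(G)$, then each copy of $u$ is adjacent to a copy of
$v$. For pathwidth, it is enough to keep the first copy of each vertex.

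\begin{lem}\label{PwK2}
Every graph $G$ satisfies $\pw(G)\leq\pw(G\times K_2)$.
\end{lem}

\begin{proof}
Let $(B_1,\dots,B_n)$ be a path-decomposition of $G\times K_2$. For
$v\in V(G)$, let $s(v)$ be the least index such that $B_{s(v)}$ contains a copy
of $v$, and fix such a copy $v^*$. Put $B'_i:=\{v:v^*\in B_i\}$. Then
$|B'_i|\leq|B_i|$, and each vertex of $G$ lies in a non-empty interval of the
new bags.

Consider an edge $uv$ of $G$ with $s(u)\leq s(v)$. Some bag $B_j$ contains
$u^*$ and a copy of $v$. Thus $s(u)\leq s(v)\leq j$, which gives
$u^*\in B_{s(v)}$ and $u,v\in B'_{s(v)}$. Hence $(B'_1,\dots,B'_n)$ is a
path-decomposition of $G$.
\end{proof}

For treewidth, we use a classical dichotomy for a connected graph $C$
(see Weichsel~\cite{Weichsel}). If $C$ has a proper $2$-colouring $c$, then
$v\mapsto(v,c(v))$ embeds $C$ in $C\times K_2$. Otherwise any two vertices of
$C$, equal or not, are joined by walks of both parities, so $C\times K_2$ is
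connected.

\begin{lem}\label{TwK2}
Every graph $G$ satisfies $\tw(G)\leq 2\tw(G\times K_2)+1$.
\end{lem}

\begin{proof}
Let $(B_x:x\in V(T))$ be a tree-decomposition of $G\times K_2$ with bags of
size at most $k$. Let $r\in V(T)$, and let $S$ be the set of vertices of $G$
with a copy in $B_r$, so $|S|\leq k$. We show by induction on $|V(T)|$ that $G$
has a tree-decomposition with bags of size at most $2k$, one of which
contains~$S$.

If $|V(T)|=1$, then $S=V(G)$ and one bag suffices. Otherwise, for each
component $C$ of $G-S$, we find a tree-decomposition of $G_C:=G[N[C]]$ with
bags of size at most $2k$, one of which contains $N(C)$. Since
$N(C)\subseteq S$, joining each of these distinguished bags to a new bag $S$
then completes the proof.

If $C$ is bipartite, then it embeds in $G\times K_2$, and so has a
tree-decomposition with bags of size at most $k$. Add $N(C)$ to every bag.

If $C$ is not bipartite, then $C\times K_2$ is connected and disjoint from
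$B_r$. By (F1), the nodes whose bags meet $C\times K_2$ all lie in one
component $T'$ of $T-r$. Let $r'$ be the neighbour of $r$ in $T'$. Each vertex
of $G_C\times K_2$ lies in $C\times K_2$ or has a neighbour there, so it
appears in a bag of $T'$. If it also appears in a bag outside $T'$, then it
belongs to $B_{r'}$. In particular, $B_{r'}$ contains a copy of each vertex of
$N(C)$, and both ends of each edge of $G_C\times K_2$ that lies within a bag
outside $T'$. So the bags of $T'$, restricted to $G_C\times K_2$, form a
tree-decomposition of that graph. Induction applied to $G_C$, $T'$ and $r'$
gives the desired tree-decomposition of $G_C$.
\end{proof}

\section{Direct Product}\label{SectionDirect}

We first show that if a direct product of connected graphs has small treewidth,
then some factor has small maximum degree and some factor has a small vertex
cover. The statement about degrees is folklore.

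\begin{obs}\label{Stars}
For all graphs $G_1$ and $G_2$ with non-empty vertex sets,
\[\min\{\Delta(G_1),\Delta(G_2)\}\leq\tw(G_1\times G_2).\]
\end{obs}

\begin{proof}
Let $u\in V(G_1)$ and $v\in V(G_2)$ have maximum degree. Every vertex of
$N(u)\times\{v\}$ is adjacent to every vertex of $\{u\}\times N(v)$. Apply (F3)
to this complete bipartite subgraph.
\end{proof}

\begin{lem}\label{Crosses}
For all connected graphs $G_1$ and $G_2$,
\[\min\{\tau(G_1),\tau(G_2)\}\leq 2\tw(G_1\times G_2)+2.\]
\end{lem}

\begin{proof}
Let $k$ be the largest integer such that both graphs have a matching with $k$
edges. The ends of a maximum matching form a vertex cover, so
$\min\{\tau(G_1),\tau(G_2)\}\leq 2k$. It therefore suffices to find a bag of
size at least $k$ in every tree-decomposition of $G_1\times G_2$.

In each factor, extend a $k$-edge matching to a spanning tree, and properly
colour this tree with colours $1$ and $2$. Write $c$ for both colourings. Let
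the matchings be $\{a_{i,1}a_{i,2}:i\in[k]\}$ in $G_1$ and
$\{b_{j,1}b_{j,2}:j\in[k]\}$ in $G_2$, where the second subscript is the
colour. For $i,j\in[k]$, define the \emph{row} $R_i$ and the \emph{column}
$C_j$ by
\[
R_i:=\{(a_{i,c(v)},v):v\in V(G_2)\}
\quad\text{and}\quad
C_j:=\{(u,b_{j,c(u)}):u\in V(G_1)\}.
\]
The ends of a tree edge have different colours. So each row is spanned by a
copy of the tree in $G_2$, and each column by a copy of the tree in $G_1$. The
rows are pairwise disjoint, as are the columns, and
$(a_{i,1},b_{j,1})\in R_i\cap C_j$.

Hence the sets $R_i\cup C_j$ induce connected subgraphs and pairwise intersect.
By (F1) and (F2), some bag meets all of them. This bag meets every row or meets
every column, so it has at least $k$ vertices.
\end{proof}

Next come the upper bounds. Both appear in~\cite{HW}, and the first is well
known.

\begin{lem}\label{Upper}
For $w\in\{\tw,\pw\}$ and all connected graphs $G_1$ and $G_2$,
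\begin{align}
w(G_1\times G_2)&\leq\ord(G_1)(w(G_2)+1)-1,\text{ and}\label{UpperOrder}\\
w(G_1\times G_2)&\leq\tau(G_1)(\Delta(G_2)+1)(w(G_2)+1).\label{UpperCover}
\end{align}
\end{lem}

\begin{proof}
Let $(B_x:x\in V(T))$ be a tree-decomposition of $G_2$ of width $w(G_2)$, where
$T$ is a path if $w=\pw$. The bags $V(G_1)\times B_x$ prove~\eqref{UpperOrder}.

For~\eqref{UpperCover}, let $A$ be a minimum vertex cover of $G_1$, and let
$L:=(V(G_1)\setminus A)\times V(G_2)$. Any bag $B_x$ can be duplicated by
subdividing an edge at $x$ (or adding a second node, if $T$ has only one), and
this keeps a path a path. So we may assume that there are distinct nodes
$x(u,v)$, one for each $(u,v)\in L$, with $v\in B_{x(u,v)}$. Define
\[W_x:=(A\times N[B_x])\cup\{(u,v)\in L:x(u,v)=x\}.\]
Then $|W_x|\leq\tau(G_1)(\Delta(G_2)+1)(w(G_2)+1)+1$.

Each vertex of $L$ is in exactly one of these bags. For $a\in A$, we have
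$(a,v)\in W_x$ exactly when $B_x$ meets $N[v]$, and these nodes $x$ form a
non-empty subtree by (F1). Finally, each edge of $G_1\times G_2$ can be written
as $(u,v)(a,v')$ with $a\in A$. Let $x:=x(u,v)$ if $u\notin A$, and otherwise
let $x$ be any node with $v\in B_x$. Since $v,v'\in N[B_x]$, both ends of the
edge are in $W_x$. Thus $(W_x:x\in V(T))$ is a tree-decomposition of
$G_1\times G_2$, which proves~\eqref{UpperCover}.
\end{proof}

The lower and upper bounds combine as follows.

\begin{thm}\label{Quantitative}
Let $w\in\{\tw,\pw\}$, let $G_1$ and $G_2$ be connected graphs, each with at
least one edge, and let
\[
m:=\max\bigl\{w(G_1),\ w(G_2),\ \min\{\Delta(G_1),\Delta(G_2)\},\
\min\{\tau(G_1),\tau(G_2)\}\bigr\}.
\]
Then
\[\tfrac12m-1\leq w(G_1\times G_2)\leq m(m+1)^2.\]
\end{thm}

\begin{proof}
The product contains copies of $G_1\times K_2$ and $G_2\times K_2$, and
$\tw\leq\pw$. So Lemmas~\ref{PwK2}, \ref{TwK2} and~\ref{Crosses} and
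Observation~\ref{Stars} give $m\leq 2w(G_1\times G_2)+2$.

For the upper bound, assume by symmetry that $\tau(G_1)\leq m$. If
$\Delta(G_2)\leq m$, then apply~\eqref{UpperCover}. Otherwise
$\Delta(G_1)\leq m$, so $\ord(G_1)\leq m(m+1)$ by~\eqref{Order}, and we
apply~\eqref{UpperOrder}.
\end{proof}

We finish by deducing the characterisation. The only hypothesis we use is that
each class contains a graph with an edge.

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\mathcal{C}_i$ consist of those components of graphs in $\G_i$ that have
an edge. This class is non-empty, and $w(\mathcal{C}_i)=w(\G_i)$,
$\Delta(\mathcal{C}_i)=\Delta(\G_i)$ and
$\tau(\mathcal{C}_i)=\tilde{\tau}(\G_i)$. A direct product is the disjoint
union of the products of components of its factors, and a product with $K_1$
has no edges. Hence $w(\G_1\times\G_2)=w(\mathcal{C}_1\times\mathcal{C}_2)$.

By Theorem~\ref{Quantitative}, this is bounded if and only if $m$ is bounded
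over all pairs $G_1\in\mathcal{C}_1$ and $G_2\in\mathcal{C}_2$. Since $G_1$ and
$G_2$ are chosen independently, that happens if and only if $w(\G_1)$ and
$w(\G_2)$ are bounded and, for some $i,j\in\{1,2\}$, both $\tilde{\tau}(\G_i)$
and $\Delta(\G_j)$ are bounded. The cases with $i\neq j$ are (b) and (c). The
cases with $i=j$ make up (a), since by~\eqref{Order} a class has bounded
$\tilde{\ord}$ exactly when it has bounded $\tilde{\tau}$ and bounded $\Delta$.
\end{proof}

\end{document}
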